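\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\A}{\mathcal{A}}
\DeclareMathOperator{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\de}{\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Critical metrics for the L\'evy-Gromov inequality]{Critical metrics for the L\'evy-Gromov inequality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti, Maggi and Mondino proved that the round sphere and the round projective plane are the only conformally-critical surfaces for the L\'evy-Gromov inequality. We prove that, in every dimension, a conformally-critical metric is Einstein. In dimension three it is thus a spherical space form, and conversely all but finitely many three-dimensional space forms are critical. In higher dimensions the Einstein condition is not sufficient, and constant curvature is not necessary: complex projective spaces are not conformally-critical, while the product of two Poincar\'e spheres is. Real projective spaces are always conformally-critical, and they are critical exactly up to dimension four.
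\end{abstract}

\maketitle

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, and let $\V_g$ and $\A_g$ denote volume and area. An {\it isoperimetric region} of volume fraction $v\in(0,1)$ is a minimizer, among sets of finite perimeter, in
\[
\Le_v(M,g)=\min\Big\{\frac{\A_g(\de\Om)}{\V_g(M)}\,:\,\Om\subset M,\ \V_g(\Om)=v\,\V_g(M)\Big\}\,.
\]
The {\it L\'evy-Gromov inequality} \cite[Appendix C]{Gro} asserts that, among manifolds with $\Ric_g\ge K\,g$ for a given $K>0$, each $\Le_v$ is minimized by the round sphere with $\Ric=K\,g$. Cavalletti, Maggi and Mondino \cite{CMM} asked what the other critical points of this constrained problem look like, and settled the question for surfaces. Here we study it in arbitrary dimension.

We use the terminology of \cite{CMM}. Fix $K>0$, let $\cM_{M,K}$ be the set of $C^2$ metrics on $M$ with Ricci tensor bounded below by $K$, and let $\cM_{M,K,g}$ be the subset of those conformal to $g$. We call $g\in\cM_{M,K}$ {\it critical at $v$} (with constant $K$) if
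\[
\frac{d}{dt}\Big|_{t=0^+}\Le_v(M,g(t))\ge0
\]
for every curve $g(t)\in C^1([0,1);\cM_{M,K})$ with $g(0)=g$. If this is required only of curves in $\cM_{M,K,g}$, we call $g$ {\it conformally-critical at $v$}. We omit ``at $v$'' when the property holds for all $v\in(0,1)$. (In \cite{CMM} the derivative is required to vanish when $g$ is an interior point of the constraint. Dilations show that interior points satisfy neither condition, so the definitions agree.)

The theorem of \cite{CMM} says that a surface is conformally-critical if and only if it is a sphere or a projective plane of constant curvature $K$. The variations used there are supported where $\Ric_g>K\,g$. For $n\ge3$ they only show that one Ricci eigenvalue equals $K$ at the boundary points of isoperimetric regions. Our main result controls all the eigenvalues at all points.

\begin{theorem}[Rigidity in every dimension]\label{thm:einstein}
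Let $n\ge2$ and $K>0$. If $g$ is conformally-critical with constant $K$, even just at a sequence of volume fractions $v_j\to0^+$, then $\Ric_g=K\,g$.
\end{theorem}

In dimension three, Einstein metrics have constant curvature, and we come close to a full converse.

\begin{theorem}[Dimension three]\label{thm:dim3}
Let $n=3$ and $K>0$.
\begin{enumerate}
\item[(i)] A metric is conformally-critical at a sequence $v_j\to0^+$ if and only if it is critical at every sufficiently small $v$, if and only if it has constant curvature $K/2$.
\item[(ii)] Up to finitely many exceptions, every closed three-manifold of constant curvature $K/2$ is critical at every $v\in(0,1)$.
\end{enumerate}
\end{theorem}

One might now expect the conformally-critical metrics to be either all Einstein metrics, or only metrics of constant curvature. The next two theorems disprove both guesses. In them $K$ is the Einstein constant.

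\begin{theorem}[Symmetric spaces of rank one]\label{thm:cross}
A compact symmetric space of rank one is conformally-critical if and only if it is $\bS^n$ or $\RP^n$. It is critical if and only if it is $\bS^n$, or $\RP^n$ with $n\le4$.
\end{theorem}

\begin{theorem}[Einstein metrics with large isoperimetric profile]\label{thm:large}
Let $n\ge3$ and $\Ric_g=(n-1)\,g$. If
\[
\Le_{1/2}(M,g)^2\ge n\,c_n\,,\qquad c_n=\max\Big\{\frac{n^2+4}8,\ \frac{n-1}2\,\pi^{2/(n-1)}\Big\}\,,
\]
then $g$ is conformally-critical. In particular, the Poincar\'e homology sphere $P$ and the Riemannian product $P\times P$ are conformally-critical.
\end{theorem}

As in \cite{CMM}, we prove rigidity by looking at small isoperimetric regions. The new point is the following. At small scales, the linearized Ricci bound for a conformal factor behaves like superharmonicity in dimension two: its borderline singularity is logarithmic. If the constraint is inactive in even one direction, power singularities become admissible, and these destroy criticality. The converse statements in Theorems \ref{thm:dim3} and \ref{thm:cross} rely on the work of Ritor\'e and Ros \cite{RR} and of Viana \cite{V1,V2} on the isoperimetric problem in space forms. Theorem \ref{thm:large} needs no knowledge of the shape of isoperimetric regions.

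\medskip

We begin with some known facts. Boundary integrals are taken over reduced boundaries, $\nu$ is the outer unit normal, and $\bar f=\fint_Mf$. An isoperimetric region $\Om$ has constant mean curvature $H$, in the sense that
\begin{equation}\label{eq:cmc}
\int_{\de\Om}\dv_{\de\Om}Y=H\int_\Om\dv Y
\end{equation}
for all $C^1$ vector fields $Y$, see \cite[Theorem 17.20]{Mag}. We set $\theta=n\,H\,\V_g(\Om)/\A_g(\de\Om)$.

\smallskip

\noindent(A) If $\Ric_g\ge0$, then $I(v)=\Le_v(M,g)$ is symmetric about $1/2$, the functions $I^{n/(n-1)}$ and $I$ are concave, and $I'_+(v)\le H\le I'_-(v)$ \cite{Bay}. In particular $\theta\le n-1$, and $\theta\ge0$ if $v<1/2$.

\smallskip

\noindent(B) Let $\bB$ be the unit ball of $\R^n$, and let $\Om_j$ be isoperimetric regions of volume $|\bB|\,r_j^n\to0$. Then there are points $x_j$ such that the sets $r_j^{-1}\exp_{x_j}^{-1}(\Om_j)$ are bounded by radial graphs converging to $\de\bB$ in $C^1$, and the $x_j$ accumulate only at maximum points of the scalar curvature \cite{MJ,Dru,Nar}. Taking $Y=\frac12\nabla\,{\rm dist}(x_j,\cdot)^2$ near $\Om_j$ in \eqref{eq:cmc}, we also get
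\begin{equation}\label{eq:theta}
\theta_j=n-1+O(r_j^2)\,.
\end{equation}

Next we linearize. Given a symmetric $2$-tensor $h$ and a hypersurface $\Sigma$, let
\[
B[h]=-\frac h2-\nabla^2\psi\,,\quad\text{where}\quad\Delta\psi=-\frac12\big(\tr h-\overline{\tr h}\big)\,,\qquad D_\Sigma(h)=\int_\Sigma B[h](\nu,\nu)\,.
\]
The tensor $B[h]$ has constant trace, and its construction commutes with isometries and finite Riemannian coverings. If $h=-2f\,g$ and $\Om$ is isoperimetric, then \eqref{eq:cmc} with $Y=\nabla\psi$ gives
\begin{equation}\label{eq:D}
\cD_\Om(f):=\frac{D_{\de\Om}(-2f\,g)}{\A_g(\de\Om)}=n\,\bar f-(n-1)\fint_{\de\Om}f+\theta\,\Big(\fint_\Om f-\bar f\Big)\,.
\end{equation}
We write $E=\Ric_g-K\,g$, and $E'[h]$ for the derivative of this expression in the direction $h$. The formula for the Ricci tensor of a conformal metric gives
\[
Lf:=E'[-2f\,g]=(\Delta f+2Kf)\,g+(n-2)\,\nabla^2f\,.
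\]

\begin{lemma}\label{lem:first}
Let $g\in\cM_{M,K}$, and let $\Om$ range over the isoperimetric regions of volume fraction $v$.
\begin{enumerate}
\item[(a)] If $g(t)$ is a $C^1$ curve of $C^2$ metrics with $g(0)=g$ and $g'(0)=h$, then
\[
\frac d{dt}\Big|_{t=0^+}\Le_v(M,g(t))=\frac1{\V_g(M)}\,\min_\Om D_{\de\Om}(h)\,.
\]
\item[(b)] If $g$ is conformally-critical at $v$, and $f$ is a smooth function with $Lf(\xi,\xi)>0$ for all nonzero $\xi\in\ker E$, then $\cD_\Om(f)\ge0$ for all $\Om$.
\item[(c)] Let $E\equiv0$. Then $g$ is critical at $v$ if and only if $D_{\de\Om}(h)\ge0$ for all $\Om$ and all smooth $h$ with $E'[h]\ge0$. It is conformally-critical at $v$ if and only if $\cD_\Om(f)\ge0$ for all $\Om$ and all smooth $f$ with $Lf\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We remove the variation of the volume constraint by Moser's method \cite{Mos}. Let $\rho_t$ be the density of the normalized volume of $g(t)$ with respect to that of $g$, and let $\psi_t$ be the mean-zero solution of $\Delta\psi_t=1-\rho_t$. With $\bar\psi=0$, elliptic estimates give $\psi_t=t\psi+o(t)$ in $C^3$. Let $\Phi_t$ be the time-one map of the vector fields $\nabla\psi_t/(1-\tau+\tau\rho_t)$, $0\le\tau\le1$. Then $\tilde g_t=\Phi_t^*g(t)$ has the same normalized volume measure as $g$, and $\tilde g_t=g-2t\,B[h]+o(t)$ uniformly. Hence, uniformly over sets $F$ of finite perimeter,
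\[
\frac{\A_{\tilde g_t}(\de F)}{\V_{\tilde g_t}(M)}=\frac1{\V_g(M)}\int_{\de F}|\nu^\flat|_{\tilde g_t}=\frac{(1+o(t))\A_g(\de F)+t\,D_{\de F}(h)}{\V_g(M)}\,.
\]
Taking $F=\Om$ gives the upper bound in (a). Conversely, along a subsequence of any $t_j\to0^+$, isoperimetric regions $F_j$ for $\tilde g_{t_j}$ converge in $L^1$ to some $\Om$, with $\A_g(\de\Om)\le\A_g(\de F_j)\to\A_g(\de\Om)$. By Reshetnyak's continuity theorem, $D_{\de F_j}(h)\to D_{\de\Om}(h)$. This gives the lower bound.

(b) By compactness of the unit tangent bundle, $E+t\,Lf\ge c\,t\,g$ for some $c>0$ and all small $t>0$. Thus $e^{-2tf}g\in\cM_{M,K,g}$ for small $t\ge0$, and (a) applies.

(c) The velocity $h$ of an admissible curve satisfies $E'[h]\ge0$. Conversely, every smooth $h$ with $E'[h]>0$ is such a velocity. Since $E'[-g]=K\,g>0$, tensors of the second kind are $C^2$-dense among those with $E'[h]\ge0$, and the same holds for conformal variations. We conclude by (a).
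\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
Let $\Om_j$ be isoperimetric regions of volume fraction $v_j$, and take $r_j$ and $x_j$ as in (B), with $x_j\to x_0$ along a subsequence. Since $E\ge0$ and $x_0$ maximizes $\tr E$, it suffices to prove that $E(x_0)=0$. Suppose not. We choose normal coordinates $y$ at $x_0$ in which $e_n$ is an eigenvector of $E(x_0)$ with positive eigenvalue, and denote by $U_\delta$ the coordinate ball $\{|y|<\delta\}$.

\medskip

\noindent{\it Step one}: We construct a local supersolution. Let
\[
Q={\rm diag}(1,\dots,1,2)\,,\qquad\ve=\frac1{4(n-1)}\,,\qquad\sigma=Qy\cdot y+r^2\,,\qquad\phi_r(y)=\sigma^{-\ve}\,.
\]
We claim that, for some $\delta>0$, for all $r\in(0,\delta)$ and all $z\in U_\delta$,
\begin{equation}\label{eq:super}
L\big(\phi_r(\cdot-z)\big)(\xi,\xi)\le0\qquad\text{whenever }x\in U_\delta\,,\ \xi\in\ker E(x)\,.
\end{equation}
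If $n=2$, then $\ker E=0$ near $x_0$ and there is nothing to prove. Let $n\ge3$, let $\xi\perp e_n$ be a Euclidean unit vector, and set $a={\rm Id}+(n-2)\,\xi\otimes\xi$. The matrices $a$ and $Q$ commute, and $aQ$ has trace $2n-1$ and largest eigenvalue $n-1$. Therefore
\begin{align*}
-\tr(a\,D^2\phi_r)&=2\ve\,\sigma^{-\ve-1}\Big(\tr(aQ)-2(1+\ve)\,\frac{aQy\cdot Qy}\sigma\Big)\\
&\ge2\ve\,\sigma^{-\ve-1}\big(2n-1-2(1+\ve)(n-1)\big)=\ve\,\sigma^{-\ve-1}\,.
\end{align*}
Also $|D^k\phi_r|\le C\,\sigma^{-\ve-k/2}$ for $k=0,1,2$, with $C$ independent of $r$. As $\delta\to0$, the metric on $U_\delta$ tends to the Euclidean one, the unit vectors of $\ker E$ over $U_\delta$ approach $e_n^\perp$, and $\sigma\le C\delta^2$. For unit $\xi$, the left-hand side of \eqref{eq:super} is thus at most $(-\ve+o(1))\,\sigma^{-\ve-1}$, where $\sigma$ is evaluated at $x-z$. The claim follows.

\medskip

\noindent{\it Step two}: Fix $\eta\in C^\infty_c(U_{2\delta})$ with $\eta=1$ on $U_\delta$, and let
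\[
f_j=C_0-\eta\,\phi_{r_j}(\cdot-x_j)\,.
\]
For large $j$, the functions $\eta\,\phi_{r_j}(\cdot-x_j)$ are uniformly bounded in $C^2(M\setminus U_\delta)$. As $L1=2K\,g$, we can fix $C_0>0$, independent of $j$, so that $Lf_j>0$ outside $U_\delta$. By \eqref{eq:super}, $Lf_j$ is positive definite on $\ker E$ inside $U_\delta$ too. Lemma \ref{lem:first}(b) then gives $\cD_{\Om_j}(f_j)\ge0$.

On the other hand, the averages $\bar f_j$ are bounded, and $\phi_r(ry)=r^{-2\ve}\phi_1(y)$. By (B), \eqref{eq:theta} and \eqref{eq:D},
\[
\lim_{j\to\infty}r_j^{2\ve}\,\cD_{\Om_j}(f_j)=(n-1)\Big(\fint_{\de\bB}\phi_1-\fint_{\bB}\phi_1\Big)\,.
\]
This is negative, because $\phi_1$ is strictly decreasing along rays from the origin. The contradiction proves the theorem.
\end{proof}

For the converse statements on space forms we need the sign of $D_\Sigma$ on the model hypersurfaces of the unit sphere. For $p,q\ge1$ with $p+q=n-1$ and $s\in(0,\pi/2)$, let $\Sigma_s^{p,q}=\bS^p(\sin s)\times\bS^q(\cos s)\subset\bS^n$.

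\begin{lemma}\label{lem:tubes}
On the unit sphere $\bS^n$, with $K=n-1$, one has $D_\Sigma(h)\ge0$ for every smooth $h$ with $E'[h]\ge0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Sigma$ is a geodesic sphere;
\item[(b)] $\Sigma=\Sigma^{p,q}_s$ with $\min\{p,q\}=1$;
\item[(c)] $\Sigma=\Sigma^{p,q}_s$ and $h=-2f\,g$ is conformal.
\end{enumerate}
If instead $\Sigma=\Sigma^{p,q}_s$ with $p,q\ge2$, there is a smooth, antipodally invariant $h$ with $E'[h]\ge0$ and $D_\Sigma(h)<0$.
\end{lemma}

The tensor $B[h]$ measures the infinitesimal contraction of a volume-preserving map. The last assertion is thus related to the failure, in higher dimensions, of E.~Milman's conjecture \cite{Mil} on contracting transport maps from the sphere; see Aryan \cite{Ary}.

\begin{proof}
Case (a) follows from Lemma \ref{lem:first}(c) and the L\'evy-Gromov inequality, since all geodesic balls of $\bS^n$ are isoperimetric.

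\medskip

\noindent{\it Step one}: We reduce the other cases to one variable. Write $g=ds^2+g_1+g_2$, where $g_i=a_i^2\,g_{\bS^{p_i}}$, $(p_1,p_2)=(p,q)$ and $(a_1,a_2)=(\sin s,\cos s)$. Set
\[
\kappa_1=\cot s\,,\qquad\kappa_2=-\tan s\,,\qquad J=\sin^ps\,\cos^qs\,,\qquad H=J'/J=p\kappa_1+q\kappa_2\,.
\]
A general metric $a_0^2\,ds^2+a_1^2\,g_{\bS^p}+a_2^2\,g_{\bS^q}$, with $\kappa_i=a_i'/(a_0a_i)$ and $H=p\kappa_1+q\kappa_2$, has Ricci eigenvalues $-H'/a_0-p\kappa_1^2-q\kappa_2^2$ and $-\kappa_i'/a_0-H\kappa_i+(p_i-1)/a_i^2$. So for $h=-2(b\,ds^2+b_1g_1+b_2g_2)$ the eigenvalues of $E'[h]$ are
\begin{equation}\label{eq:Ei}
\begin{split}
E_0&=-bH'-\dot H'-2p\kappa_1\dot\kappa_1-2q\kappa_2\dot\kappa_2\,,\\
E_i&=-b\kappa_i'-\dot\kappa_i'-H\dot\kappa_i-\dot H\kappa_i+2(p_i-1)\,b_i/a_i^2\,,\qquad i=1,2\,,
\end{split}
\end{equation}
where $\dot\kappa_i=b\kappa_i-b_i'$ and $\dot H=p\dot\kappa_1+q\dot\kappa_2$.

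In (b) and (c) we may average $h$ over $O(p+1)\times O(q+1)$. Then $B[h]=b\,ds^2+b_1g_1+b_2g_2$, with coefficients that extend smoothly and evenly across $0$ and $\pi/2$, and we have to show that $b\ge0$. Since $E'$ annihilates Lie derivatives of $g$, we have $E'[-2B[h]]=E'[h]\ge0$. So the quantities \eqref{eq:Ei} are nonnegative. Moreover $b+pb_1+qb_2$ is constant, which gives $\dot H=bH+b'$. Using $-H'=p\kappa_1^2+q\kappa_2^2+n-1$, we get
\begin{equation}\label{eq:E0}
E_0=-b''-Hb'+2(n-1)\,b+2p\kappa_1b_1'+2q\kappa_2b_2'\,.
\end{equation}

\medskip

\noindent{\it Step two}: We prove (b). By symmetry, let $q=1$. For $m=b_2'+2b\tan s$, formula \eqref{eq:Ei} reads $E_2=m'+Hm$. Thus $Jm$ is nondecreasing and vanishes at $0$, and so $m\ge0$. Substituting $pb_1'=-b'-b_2'$ in \eqref{eq:E0},
\[
-b''-(H+2\cot s)\,b'+\Big(2(n-1)+\frac4{\cos^2s}\Big)\,b=E_0+\frac{2m}{\sin s\cos s}\ge0\,.
\]
Multiply by $J\sin^2s\,\min\{b,0\}$ and integrate by parts. The boundary terms vanish, and we obtain $b\ge0$.

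\medskip

\noindent{\it Step three}: We prove (c). In terms of $\beta=b_2-b_1$, \eqref{eq:E0} becomes
\begin{equation}\label{eq:beta}
2(n-1)\,b=E_0+b''+\frac{n+1}{n-1}\,Hb'+\frac{2pq}{n-1}\,\frac{\beta'}{\sin s\cos s}\,.
\end{equation}
Now $B[h]=f\,g-\nabla^2\psi$. With $X=\psi'$, we have $b=f-X'$, $\beta=X/(\sin s\cos s)$ and $X'+HX=n(f-\bar f)$. Hence $b=\bar f-\frac{n-1}n\,w$, where
\[
w=X'-\frac{H}{n-1}\,X=\sin s\cos s\,\beta'+\sigma\beta\,,\qquad\sigma=\frac q{n-1}-\sin^2s\,.
\]
The function $\rho=J^{-1/(n-1)}$ is integrable, $\omega=\rho\sin s\cos s$ vanishes at both endpoints, and
\[
\omega'=\sigma\rho\,,\qquad(\omega\beta)'=w\rho\,.
\]
In particular $\int_0^{\pi/2}w\rho=0$, so $W=\max w\ge0$. Let $s_0$ be a maximum point of $w$, that is, a minimum point of $b$.

Suppose that $0<s_0<\pi/2$. If $\sigma(s_0)\ge0$, then, as $\sigma$ is decreasing,
\[
(\sigma\omega\beta)(s_0)=\sigma(s_0)\int_0^{s_0}w\rho\le W\int_0^{s_0}\sigma\rho=W\omega(s_0)\,.
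\]
If $\sigma(s_0)<0$, integration over $(s_0,\pi/2)$ gives the same bound. Thus $\sigma\beta\le w$ at $s_0$, which means $\beta'(s_0)\ge0$. By \eqref{eq:beta}, $b(s_0)\ge0$.

Suppose that $s_0=0$. Then $\sigma(0)\beta(0)=W\ge0$, and therefore
\[
(2+\sigma(0))\,\beta''(0)=w''(0)+2\beta(0)\ge-\frac n{n-1}\,b''(0)\,.
\]
Letting $s\to0$ in \eqref{eq:beta}, and using $0<\sigma(0)<1$ and $b''(0)\ge0$,
\[
2(n-1)\,b(0)\ge\Big(1+\frac{(n+1)\,p}{n-1}-\frac{2\sigma(0)}{2+\sigma(0)}\,\frac{n\,p}{n-1}\Big)\,b''(0)\ge0\,.
\]
The case $s_0=\pi/2$ is symmetric.

\medskip

\noindent{\it Step four}: Let $p,q\ge2$ and $\Sigma=\Sigma^{p,q}_{s_0}$. Take a nonnegative $\phi\in C^\infty_c(0,\pi/2)$, symmetric about $\pi/4$ and nondecreasing on $(0,\pi/4)$, and define the smooth tensor
\[
h=-2(b_1g_1+b_2g_2)\,,\qquad b_1=\frac1p\int_0^s\frac\phi{\sin^2}\,,\qquad b_2=\frac1q\int_s^{\pi/2}\frac\phi{\cos^2}\,.
\]
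By \eqref{eq:Ei}, $E_0=\phi'\,(\sin^{-2}s-\cos^{-2}s)\ge0$, and
\[
p\sin^2s\;E_1=\phi'+\big(2(p-1)\cot s-(n-1)\tan s\big)\,\phi+2(p-1)\int_0^s\frac\phi{\sin^2}\,.
\]
Let $\tan^2\tau=2/(n-1)$. For $s\le\tau$ the three terms on the right are nonnegative. If $\phi$ is $\Lambda$-Lipschitz, the sum of the first two is everywhere at least $-n\Lambda$. Now let $\phi$ be a $\Lambda$-Lipschitz uniform approximation from below of $\min\{1,\Lambda s,\Lambda(\pi/2-s)\}$. Then $\int_0^\tau\phi/\sin^2$ is as large as we wish, so $E_1\ge0$. Symmetrically, $E_2\ge0$. Letting $\Lambda\to\infty$, we obtain tensors $h$ with $E'[h]\ge0$ for which $\phi\le1$ tends to $1$ pointwise.

Write $pb_1+qb_2={\rm const}-\chi$, with $\chi(\pi/4)=2$. Then $2\le\chi\le\chi_*$ and $\chi\to\chi_*$ pointwise, where $\chi_*=\cot s+\tan s\in L^1(J\,ds)$. Normalize $J$ to be a probability density, and let $v=\int_0^{s_0}J$. Solving $(J\psi')'=-(\chi-\bar\chi)J$, we find that on $\Sigma$
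\[
B[h](\nu,\nu)=-\psi''(s_0)=\chi(s_0)-\int\chi\,d\mu\,,\qquad d\mu=\Big(1+\frac{H(s_0)}{J(s_0)}\,\big(1_{(0,s_0)}-v\big)\Big)J\,ds\,.
\]
Since $J'=HJ$ and $H$ is strictly decreasing, we have $J(s_0)>vH(s_0)$ and $J(s_0)>-(1-v)H(s_0)$. So $\mu$ is a probability measure with positive density, and $\int H\,d\mu=H(s_0)$. Finally, $p\cot s+q\tan s=\sqrt{H^2+4pq}$ shows that $\chi_*$ is a strictly convex function of $H$. Jensen's inequality gives $\chi_*(s_0)<\int\chi_*\,d\mu$. By dominated convergence, $D_\Sigma(h)<0$ for a suitable $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim3}]
By scaling, let $K=2$. By Theorem \ref{thm:einstein}, it only remains to study $M=\bS^3/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely.

\medskip

\noindent{\it Step one}: Let $\Om\subset M$ be isoperimetric. Its boundary $\Sigma$ is a smooth, connected, orientable, stable surface of constant mean curvature. If $\Sigma$ has genus zero, it is umbilic by Hopf's theorem. If it has genus one, it is flat by \cite{RR}. In these cases, the components of its lift $\tilde\Sigma\subset\bS^3$ are geodesic spheres or tori congruent to some $\Sigma_s^{1,1}$. Lifting $h$ and applying Lemma \ref{lem:tubes}(a),(b), we find that $D_\Sigma(h)\ge0$ whenever $E'[h]\ge0$.

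For small $v$ the genus is zero by (B), so Lemma \ref{lem:first}(c) proves (i). There are only finitely many space forms with $|\Gamma|$ below a given bound. To prove (ii), it is thus enough to show that the genus is at most one when $|\Gamma|$ is large. For lens spaces this is a theorem of Viana \cite{V1}. We give an argument for all $\Gamma$, following his strategy of blowing up to a cylindrically bounded surface.

\medskip

\noindent{\it Step two}: Suppose that $\Sigma$ has genus at least two. Let $V$ and $A$ be the volume of $\Om$ and the area of $\Sigma$, where we can assume $V\le\V_g(M)/2$, and set $\Lambda=A/V$. The L\'evy-Gromov inequality gives $\Lambda\ge4/\pi$. Below, $c$ and $C$ are positive absolute constants. We claim that the lift $\tilde\Om$ satisfies
\begin{equation}\label{eq:Lmin}
\A(\de\tilde\Om)\le\A(\de F)+\Lambda\,\V(F\triangle\tilde\Om)\qquad\forall F\subset\bS^3\,.
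\end{equation}
For $\Gamma$-invariant $F$ this follows from the concavity of the profile of $M$. For general $F$, apply the invariant case to the superlevel sets of $u=|\Gamma|^{-1}\sum_{\gamma}1_{\gamma F}$. The claim follows from the coarea formula, since $u$ has total variation at most $\A(\de F)$ and $\|u-1_{\tilde\Om}\|_{L^1}\le\V(F\triangle\tilde\Om)$.

We now use the regularity theory for sets satisfying \eqref{eq:Lmin}, see \cite[Part III]{Mag}. Since perimeter minimizers in $\R^3$ are bounded by planes and $\tilde\Sigma$ has constant mean curvature, the second fundamental form of $\tilde\Sigma$ is bounded by $C\Lambda$. Every ball of radius $1/\Lambda$ centered on $\tilde\Sigma$ contains area at least $c/\Lambda^2$ of $\tilde\Sigma$. Moreover, sequences of such surfaces, rescaled by $\Lambda$, subconverge smoothly and with multiplicity one. We deduce that
\begin{equation}\label{eq:area}
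c\le\Lambda^2A\le36\pi\,.
\end{equation}
The first inequality follows from the curvature bound and the Gauss--Bonnet theorem. The second one reads $A^3\le36\pi V^2$, and follows from (A) and (B).

\medskip

\noindent{\it Step three}: By Jordan's theorem, $\Gamma$ has an abelian subgroup $\Gamma'$ of index at most $C$. Since it acts freely, $\Gamma'$ is cyclic. In suitable complex coordinates it is generated by $(z_1,z_2)\mapsto(\zeta_1z_1,\zeta_2z_2)$, where $\zeta_1,\zeta_2$ are primitive roots of unity of order $|\Gamma'|$.

The $\Gamma$-orbit of $\{z_2=0\}$ consists of at most $C$ great circles. Its $r$-neighborhood has volume at least $2\pi^2\sin^2r$ and perimeter at most $C\sin r$. Choosing $r$ so that the volume is $|\Gamma|V$, we get $(|\Gamma|A)^2\le C\,|\Gamma|V$, that is, $|\Gamma|\Lambda A\le C$. By \eqref{eq:area},
\begin{equation}\label{eq:order}
|\Gamma|\le C\Lambda\,.
\end{equation}

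Each $x\in\bS^3$ has a coordinate with $|z_i|\ge1/\sqrt2$. Hence at most $C(1+r|\Gamma'|)$ elements of $\Gamma'$ move $x$ by at most $2r$. Counting coset by coset and using \eqref{eq:order},
\begin{equation}\label{eq:count}
\#\big\{\gamma\in\Gamma\,:\,{\rm dist}(x,\gamma x)\le R/\Lambda\big\}\le C(1+R)\qquad\forall R>0\,.
\end{equation}
In particular, the projection to $M$ has bounded multiplicity on balls of radius $1/\Lambda$. So each ball of that radius centered on $\Sigma$ contains area at least $c/\Lambda^2$ of $\Sigma$. As $\Sigma$ is connected, \eqref{eq:area} bounds its diameter in $M$ by $C/\Lambda$. In other words, for every $x\in\tilde\Sigma$, the surface $\tilde\Sigma$ lies within distance $C/\Lambda$ of $\Gamma x$.

\medskip

\noindent{\it Step four}: Assume that there are such surfaces $\Sigma_j$ with $|\Gamma_j|\to\infty$. Then $\Lambda_j\to\infty$ by \eqref{eq:order}. The Hopf differential of $\Sigma_j$ must vanish somewhere, so we can pick an umbilic point $x_j\in\tilde\Sigma_j$. Rescale by $\Lambda_j$ at $x_j$. Along a subsequence, $\tilde\Sigma_j$ converges to a properly embedded surface $\Sigma_\infty\subset\R^3$ of constant mean curvature, umbilic at the origin. The groups $\Gamma_j$ converge to a closed group $G$ of Euclidean isometries.

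By \eqref{eq:count}, $G$ is discrete and its orbits grow at most linearly. By Bieberbach's theorem, $G$ acts cocompactly on an invariant affine subspace, which must then have dimension at most one. By step three, $\Sigma_\infty$ stays at bounded distance from an orbit of $G$, and so it lies in a solid cylinder.

Consider the component of $\Sigma_\infty$ through the origin. It is not minimal, by the half-space theorem \cite{HM}. By \cite[Theorem 2.10]{KKS}, a connected, properly embedded surface of nonzero constant mean curvature contained in a solid cylinder is a sphere, a cylinder or an unduloid. Only the sphere has umbilic points. So, for large $j$, a component of $\tilde\Sigma_j$ is a sphere covering $\Sigma_j$. This is impossible in genus at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
The sphere is critical by the L\'evy-Gromov inequality.

\medskip

\noindent{\it Step one}: By Viana's theorem \cite[Corollary 1.3]{V2}, every isoperimetric region of $\RP^n$ is a tube around a projective subspace $\RP^q$, $0\le q\le n-1$. Its boundary lifts to a pair of geodesic spheres or to some $\Sigma_s^{n-1-q,q}$. By Lemmas \ref{lem:first} and \ref{lem:tubes}, $\RP^n$ is conformally-critical for all $n$, and critical for $n\le4$. The same lemmas show that it is not critical as soon as a tube with $2\le q\le n-3$ is isoperimetric.

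\medskip

\noindent{\it Step two}: We check that this happens at $v=1/2$ when $N=n-1\ge4$. Let $A_q=A_{N-q}$ be the value, at its median, of the probability density on $(0,\pi/2)$ proportional to $\sin^{N-q}s\cos^qs$. This is the normalized perimeter of the tube of volume fraction $1/2$ around $\RP^q$. We need some $q\in[2,N-2]$ with $A_q<\min\{A_0,A_1\}$.

Direct computation gives
\[
A_1^2=\frac{N^2}4\,(4^{1/N}-1)\ge\frac{\log2}2\,(N+\log2)\,.
\]
Let $Z=\int_0^{\pi/2}\cos^N\le\sqrt{\pi/(2N)}$. From $\cos^Ns\ge1-Ns^2/2$ we see that the integral of $\cos^N$ over $(0,0.68/\sqrt N)$ exceeds $Z/2$. Hence $A_0\ge0.7688/Z$, and in particular $A_0^2>3N/8$. For $N\ge5$, bounding the density by its maximum,
\[
A_3^2\le m(N):=\frac{27}4\,\frac{(N-2)^2}N\,\Big(1-\frac3N\Big)^{N-3}\,.
\]
The ratio $m(N)/(N+\frac12)$ is decreasing, because
\[
(\log m)'=\frac1N+\sum_{k\ge2}\Big(2^k-\frac{3^k}k\Big)\frac1{N^k}\le\frac1N-\frac1{2N^2}\le\frac1{N+\frac12}\,.
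\]
As $m(6)=9/4$, for $N\ge6$ we get $A_3^2\le\frac9{26}(N+\frac12)<\min\{A_0^2,A_1^2\}$. For $N=5$ we have $Z=8/15$, and $A_3^2\le1.944$, $A_0^2>2.07$, $A_1^2>1.97$. For $N=4$ we have $Z=3\pi/16$, and $A_2^2=16/\pi^2<1.622$, $A_0^2>1.70$, $A_1^2>1.626$.

\medskip

\noindent{\it Step three}: It remains to consider the projective spaces, other than spheres, over a division algebra of dimension $d\in\{2,4,8\}$. Normalize the sectional curvatures to range over $[1,4]$, and set $\eta=(d-1)/(n-1)\in(0,1)$, so that $K=(n-1)(1+3\eta)$. Let $s\in[0,\pi/2]$ be the distance from a point $x_0$. The distance spheres have principal curvatures $\cot s$ and $2\cot2s$, and mean curvature $(n-1)\kappa$, where $\kappa=\cot s-\eta\tan s$. The function $y=\cos^2s$ is smooth on $M$. With primes denoting $s$-derivatives, define
\[
S(y)=\sum_{k\ge0}\frac{y^k}{2k+1-\eta}\,,\qquad X=-\sin s\cos s\,S(y)\,,\qquad f=X'\,.
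\]
From $2yS_y+(1-\eta)S=1/(1-y)$ we get
\[
f=1+\kappa X=1-\big((1+\eta)y-\eta\big)\,S(y)\,.
\]
So $f$ is smooth on $M\setminus\{x_0\}$, and $f=\log s+{\rm const}+o(1)$ as $s\to0$. Also $|\nabla^kf|\le Cs^{-k}$ for $k=1,2$, so $f\in W^{2,1}(M)$. Integrating $\dv(X\de_s)=nf-(n-1)$ gives
\begin{equation}\label{eq:mean}
\bar f=\frac{n-1}n\,.
\end{equation}

We claim that $Lf>0$ on $\{0<s<\pi/2\}$. Differentiating $f=1+\kappa X$ twice, and using $\kappa'+\kappa^2+1+3\eta=-\eta(1-\eta)\tan^2s$, we obtain
\[
\frac{Lf(\de_s,\de_s)}{n-1}=f''+\kappa f'+2(1+3\eta)f=-2\eta(1-\eta)\tan s\,(X\tan s)'\,.
\]
The Taylor coefficients of $S$ are positive and strictly decreasing. Hence, as power series in $y$, both $-X\tan s=(1-y)S$ and $f$ have negative coefficients in all positive degrees. The first fact gives $(X\tan s)'<0$, so $Lf(\de_s,\de_s)>0$. The second gives $f'>0$ and $f_{yy}<0$, so that
\[
f''=\sin^22s\,f_{yy}+2\cot2s\,f'\le2\cot2s\,f'\le\cot s\,f'\,.
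\]
Thus $\de_s$ is an eigenvector for the least eigenvalue of $\nabla^2f$, and so of $Lf$. The claim follows.

\medskip

\noindent{\it Step four}: Subtract from $f$ a small, nonzero, nonnegative function in $C^\infty_c(\{0<s<\pi/2\})$. The resulting function $f_1$ still satisfies $Lf_1\ge0$, and $\bar f_1<(n-1)/n$ by \eqref{eq:mean}. Let $\Om_j$ be as in (B); by homogeneity, we can take $x_j=x_0$. By \eqref{eq:theta}, the terms containing $\log r_j$ in \eqref{eq:D} cancel up to $o(1)$. Therefore
\[
\lim_{j\to\infty}\cD_{\Om_j}(f_1)=\bar f_1+(n-1)\fint_\bB\log|z|\,dz=\bar f_1-\frac{n-1}n<0\,.
\]
Fix a large $j$, and mollify $f_1$ by convolution over the isometry group of $M$. This preserves the inequality $Lf_1\ge0$, and produces smooth functions converging to $f_1$ in $L^1(M)$ and uniformly on $\de\Om_j$. By Lemma \ref{lem:first}(c), $g$ is not conformally-critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
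In this proof, volumes and areas are divided by $\V_g(M)$. Set $I_0=I(1/2)$, $\alpha=(n-1)/n$ and $v_*=\min\{v,1-v\}$. By (A),
\begin{equation}\label{eq:I}
I(v)\ge I_0\,(2v_*)^\alpha\,.
\end{equation}
Let $\Om$ be isoperimetric, with volume $v$ and perimeter $A=I(v)$. Passing to the complement if necessary, we can assume that $v\le1/2$ and $0\le\theta\le n-1$. We have to show that $\cD_\Om(f)\ge0$ whenever $Lf\ge0$. By approximation, let $f$ be a Morse function with $Lf>0$. Integrating $\tr Lf$ gives $\bar f>0$, so we can normalize $\max f=1$. With $w=1-f\ge0$, formula \eqref{eq:D} yields
\begin{equation}\label{eq:Dw}
\cD_\Om(f)\ge1-(n-\theta)\,\bar w-\theta\,\Big(\fint_\Om w-\fint_{\de\Om}w\Big)\,.
\end{equation}
It is thus enough to bound both $\bar w$ and the last bracket by $c_n/I_0^2$.

\medskip

\noindent{\it Step one}: We estimate $\bar w$ by Talenti's level set method \cite{Tal}. Evaluating $Lf$ in the direction of $\nabla w$, we get
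\[
\dv\big(|\nabla w|^{n-2}\nabla w\big)\le2(n-1)\,|\nabla w|^{n-2}\,.
\]
(For this link between conformal Ricci bounds and the $n$-Laplacian, see \cite{MQ}.) Let $\mu(t)$ be the volume of $\{w<t\}$, and let $\Phi(t)=2(n-1)\int_{\{w<t\}}|\nabla w|^{n-2}$. At regular values $t$, the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{\{w=t\}}|\nabla w|^{n-1}\le\Phi(t)\,.
\end{equation}
By the coarea formula and H\"older's inequality on $\{w=t\}$,
\[
I(\mu)\le\Phi^{1/n}(\mu')^\alpha\,,\qquad\Phi'\le2(n-1)\,\Phi^{(n-2)/n}(\mu')^{2/n}\,.
\]
Taking $\mu$ as the independent variable, these imply
\[
\frac{dt}{d\mu}\le\Phi^{\frac1{n-1}}\,I(\mu)^{-\frac n{n-1}}\,,\qquad\frac d{d\mu}\,\Phi^{\frac1{n-1}}\le2\,I(\mu)^{-\frac{n-2}{n-1}}\,.
\]
By \eqref{eq:I},
\begin{equation}\label{eq:Phi}
\Phi^{\frac1{n-1}}\le I_0^{-\frac{n-2}{n-1}}\,\Psi(\mu)\,,\qquad\Psi(\mu)=2\int_0^\mu(2\tau_*)^{-\frac{n-2}n}\,d\tau\le n\,.
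\end{equation}
Here $\Psi(\mu)=\frac n2(2\mu)^{2/n}$ for $\mu\le1/2$, and $\Psi(1-\mu)=n-\Psi(\mu)$. Since $\min w=0$,
\[
\bar w=\int_0^\infty(1-\mu)\,dt\le\frac1{I_0^2}\int_0^1\frac{1-\mu}{2\mu_*}\,\Psi(\mu)\,d\mu=\frac1{I_0^2}\Big(\frac{n^2}8+\frac n{2(n+2)}\Big)\le\frac{c_n}{I_0^2}\,.
\]

\medskip

\noindent{\it Step two}: Let $x(t)$ be the fraction of the volume of $\Om$, and $y(t)$ the fraction of the area of $\de\Om$, on which $w>t$. Then $x$ is absolutely continuous and nonincreasing, and
\[
\fint_\Om w-\fint_{\de\Om}w=\int_0^\infty(x-y)\,dt\,.
\]
By (A), the perimeter of $\Om\cap\{w>t\}$ is at least $I(vx)\ge A\,x^\alpha$. By H\"older's inequality and \eqref{eq:flux}, for a.e.\ $t$ it is at most $A\,y+\Phi^{1/n}(v|x'|)^\alpha$. Also, \eqref{eq:I} and \eqref{eq:Phi} give $\Phi^{1/(n-1)}\,v\,A^{-1/\alpha}\le\beta:=n/(2I_0^2)$. Therefore
\[
(x^\alpha-x)+(x-y)\le(\beta\,|x'|)^\alpha\qquad\text{for a.e. }t\,.
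\]
In particular $x\le y$ a.e.\ where $x\in\{0,1\}$. Where $0<x<1$ and $x>y$, we use $n(x^\alpha-x)\ge x(1-x)$ and the weighted arithmetic-geometric mean inequality. They bound the left-hand side from below by $(x(1-x))^{1/n}\,((x-y)/\alpha)^\alpha$. Hence
\[
x-y\le\alpha\beta\,|x'|\,\big(x(1-x)\big)^{-\frac1{n-1}}\,.
\]
Integrating, and using Jensen's inequality with $\int_0^1(x(1-x))^{-1/2}dx=\pi$,
\[
\fint_\Om w-\fint_{\de\Om}w\le\alpha\beta\,\pi^{2/(n-1)}\le\frac{c_n}{I_0^2}\,.
\]
By \eqref{eq:Dw}, $\cD_\Om(f)\ge1-n\,c_n/I_0^2\ge0$. This proves the criterion.

\medskip

\noindent{\it Step three}: When $\Ric_g\ge0$, the Buser inequality of \cite[Theorem 1.1]{DM} bounds the Cheeger constant from below by $\frac{\sqrt\pi}{2\sqrt t}(1-e^{-\lambda_1t})$ for every $t>0$, where $\lambda_1$ is the first positive eigenvalue of $-\Delta$. The Cheeger constant is at most $2I_0$. Choosing $t=1/\lambda_1$, we get $I_0^2\ge\lambda_1/13$.

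The Poincar\'e sphere of curvature one has $\lambda_1=168$ \cite{Ike}, so $I_0^2>12>3\pi=3c_3$. The product $P\times P$, rescaled so that $\Ric=5\,g$, has $\lambda_1=168\cdot\frac52=420$, so $I_0^2>32>30=6c_6$.
\end{proof}

\begin{remark}
Theorems \ref{thm:einstein} and \ref{thm:cross} give the following extension of the theorem of \cite{CMM}: in every even dimension, a locally conformally flat metric is conformally-critical if and only if it is the round $\bS^n$ or $\RP^n$ with $\Ric=K\,g$. Indeed, locally conformally flat Einstein metrics have constant curvature, and these are the only spherical space forms of even dimension.

Two questions are left open. We do not know whether the finitely many exceptions allowed in Theorem \ref{thm:dim3}(ii) really occur; by the proof, each of them would contain an isoperimetric surface of genus at least two. For $n\ge4$, Theorems \ref{thm:cross} and \ref{thm:large} show that conformal criticality is a nontrivial quantitative condition on an Einstein metric, but they do not list all the metrics that satisfy it.
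\end{remark}

\end{document}
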